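\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\title{Hamiltonian paths with prescribed ends in extended semicomplete digraphs --- A disproof of the Bang-Jensen--Gutin--Huang conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The following conjecture is due to J. Bang-Jensen, G. Gutin and J. Huang (Discrete Math. 138, 1995, 63--74).

\noindent\textbf{Conjecture}. {\it Let $D$ be a 4-strong extended tournament or bipartite tournament. Then $D$ has a Hamiltonian path from $x$ to $y$ if and only if it has a path $P$ from $x$ to $y$ such that the vertices outside $P$ can be covered by disjoint cycles avoiding $P$.}

We show that the conjecture is false in both classes, whatever connectivity is assumed. For extended semicomplete digraphs we also locate the failure: the conjectured statement holds for 3-strong digraphs unless some path from $x$ to $y$ consists of partite sets of size one and has a Hamiltonian complement. Finally, we prove that every $(\alpha+9)$-strong extended semicomplete digraph with independence number $\alpha$ is strongly Hamiltonian-connected.
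\end{abstract}

\section{Introduction}

A digraph is {\it strongly Hamiltonian-connected} if it has a Hamiltonian $(x,y)$-path for all distinct vertices $x$ and $y$. For semicomplete digraphs this property follows from connectivity alone.\\

\noindent\textbf{Theorem 1.1} (Thomassen \cite{T}). {\it Every 4-strong semicomplete digraph is strongly Hamiltonian-connected.}\\

Thomassen also showed that 4 cannot be lowered to 3. Guo \cite{Guo} extended Theorem 1.1 to locally semicomplete digraphs. Bang-Jensen, Manoussakis and Thomassen \cite{BMT} gave a polynomial algorithm for the Hamiltonian $(x,y)$-path problem in semicomplete digraphs. For recent work on these two classes, see Bai, Yan and Zhou \cite{BYZ}.

When large independent sets are allowed, connectivity is no longer enough, and one also asks for a factor.\\

\noindent\textbf{Definition 1.2.} {\it A digraph is extended semicomplete if it is obtained from a semicomplete digraph by substituting a non-empty independent set, called a partite set, for each vertex. If it has no cycle of length two, it is an extended tournament. Two distinct vertices of the same partite set are twins.}\\

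\noindent\textbf{Theorem 1.3} (Gutin; for bipartite digraphs also H\"aggkvist and Manoussakis; see \cite{BG}). {\it An extended semicomplete or semicomplete bipartite digraph is Hamiltonian if and only if it is strong and has a cycle factor.}\\

For general multipartite tournaments, no degree of connectivity makes a cycle factor sufficient \cite{BGH2}. For the two classes of Theorem 1.3, however, a common analogue of Theorems 1.1 and 1.3 was conjectured. By an {\it $(x,y)$-factor} we mean a collection consisting of one $(x,y)$-path and any number of cycles, possibly none, which are pairwise disjoint and cover all vertices.\\

\noindent\textbf{Conjecture 1.4} (Bang-Jensen, Gutin and Huang \cite{BGH}; see also \cite{BG}). {\it Let $D$ be a 4-strong extended tournament or bipartite tournament, and let $x,y$ be distinct vertices of $D$. Then $D$ has a Hamiltonian $(x,y)$-path if and only if it has an $(x,y)$-factor.}\\

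We know of no earlier proof or counterexample. Our first theorem disproves the conjecture in both classes. It also shows that neither higher connectivity nor a lower bound on the length of the path can save it.\\

\noindent\textbf{Theorem 1.5.} {\it Let $k\geq 1$ and $r\geq 2$. There are a $k$-strong extended tournament with independence number $k$ and a $k$-strong bipartite tournament, each containing vertices $x,y$ with the following properties: there is an $(x,y)$-factor whose path has $r$ vertices, but there is no Hamiltonian $(x,y)$-path.}\\

In our extended tournaments, the path of the factor has no forward chord, none of its vertices has a twin, and its complement is Hamiltonian. The next theorem shows that every counterexample in this class contains such a path.\\

\noindent\textbf{Theorem 1.6.} {\it Let $D$ be a 3-strong extended semicomplete digraph with an $(x,y)$-factor. Then either (a) $D$ has a Hamiltonian $(x,y)$-path, or (b) $D$ has an $(x,y)$-path $P$ such that $D-V(P)$ is Hamiltonian, $P$ has no forward chord, and no vertex of $P$ has a twin in $D$.}\\

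Alternative (b) is impossible if every $(x,y)$-path contains a vertex that has a twin. In particular, we obtain the following.\\

\noindent\textbf{Corollary 1.7.} {\it Let $D$ be a 3-strong extended semicomplete digraph in which $x$ or $y$ has a twin. Then $D$ has a Hamiltonian $(x,y)$-path if and only if it has an $(x,y)$-factor.}\\

So Conjecture 1.4 holds, even for 3-strong digraphs, when all partite sets of the extended tournament have at least two vertices.

Theorem 1.1 may be read as follows: a semicomplete digraph which remains Hamiltonian after the deletion of any three or fewer vertices is strongly Hamiltonian-connected. In this form it extends to all extended semicomplete digraphs, with a larger constant.\\

\noindent\textbf{Theorem 1.8.} {\it Let $D$ be an extended semicomplete digraph of order at least 11. Suppose that $D-W$ is Hamiltonian for every set $W$ of at most nine vertices. Then $D$ is strongly Hamiltonian-connected.}\\

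\noindent\textbf{Corollary 1.9.} {\it Every $(\alpha+9)$-strong extended semicomplete digraph with independence number $\alpha$ is strongly Hamiltonian-connected.}\\

Yeo \cite{Y1} proved that an $\alpha$-strong semicomplete multipartite digraph with independence number $\alpha$ is Hamiltonian. By Theorem 1.5, connectivity $\alpha$ does not suffice when the ends of a path are prescribed. Hence Corollary 1.9 is best possible up to the additive constant.

One step in the proof of Theorem 1.6 draws on Darbinyan's proof of Manoussakis' conjecture \cite{D}. He reduces Hamiltonicity to the existence of a cycle through two particular vertices. If there is no such cycle, then on a long cycle, opened at one of the two vertices, the out-neighbours of the other precede its in-neighbours. Connectivity then forces arcs that jump over this position, and these arcs are used to reroute the cycle.

Here the pair $x,y$ plays the part of the vertex at which the cycle is opened. In Theorem 1.6, a jumping arc is used to move a segment of the path into an outside cycle. The proof of Theorem 1.8 has a similar reduction, to a path through a vertex that has a twin. The examples of Theorem 1.5 have the same ordering of neighbours and many disjoint jumping paths, but all these paths are needed to cover the independent sets.

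We have not determined the best constant in Theorem 1.8, which lies between 3 and 9. We also have no analogue of Theorem 1.6 for bipartite tournaments. Theorems 1.5 and 1.6 suggest the following question.\\

\noindent\textbf{Problem 1.10.} {\it Is there a constant $c$ such that a $c$-strong extended semicomplete digraph has a Hamiltonian $(x,y)$-path whenever it has an $(x,y)$-factor whose path contains a vertex that has a twin?}

\section{Terminology and notation}

All digraphs are finite and have no loops or parallel arcs. Paths and cycles are directed and do not repeat vertices; cycles of length two are allowed. For notions not explained here we follow \cite{BG}.

We write $u\rightarrow v$ if $uv$ is an arc. For disjoint vertex sets $U$ and $U'$, we write $U\rightarrow U'$ if $u\rightarrow u'$ for all $u\in U$ and $u'\in U'$. A digraph is {\it semicomplete} if any two of its vertices are adjacent. A {\it bipartite tournament} is an orientation of a complete bipartite graph. A digraph $D$ is {\it $k$-strong} if it has more than $k$ vertices and $D-W$ is strong whenever $|W|<k$. A {\it cycle factor} is a collection of disjoint cycles covering all vertices. The {\it converse} of $D$ is obtained by reversing every arc.

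In an extended semicomplete digraph, two distinct vertices are non-adjacent exactly when they are twins. Twins have the same in-neighbours and the same out-neighbours. Induced subdigraphs and converses of extended semicomplete digraphs are again extended semicomplete.

For a vertex $u$ of a given path or cycle, $u^-$ and $u^+$ denote its predecessor and successor. If $C$ is a cycle, $C[u,v]$ is the subpath of $C$ from $u$ to $v$. A {\it forward chord} of a path $p_1p_2\ldots p_m$ is an arc $p_ip_j$ with $j\geq i+2$. A vertex $v$ outside a cycle $C$ can be {\it inserted} into $C$ at the arc $cc^+$ if $c\rightarrow v\rightarrow c^+$.

A {\it barrier} of a digraph $H$ is an ordered partition $(L,Y,Z,R)$ of $V(H)$, with empty parts allowed, such that $L\cup Y\neq\emptyset$, $Y\cup R\neq\emptyset$, and no arc goes from $L\cup Y$ to $Y\cup R$. In particular, $Y$ is independent. The barrier is {\it deficient} if $|Z|<\max\{|Y|,1\}$. Note that if $(L,Y,Z,R)$ is a barrier of $H-W$, then $(L,Y,Z\cup W,R)$ is a barrier of $H$.

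\section{Auxiliary known results}

Besides Theorems 1.1 and 1.3, we use two known facts. The first is a form of Hall's theorem.\\

\noindent\textbf{Theorem 3.1} (Yeo \cite{Y2}). {\it A digraph has no cycle factor if and only if it has a barrier $(L,Y,Z,R)$ with $|Y|>|Z|$.}\\

The second is the multi-insertion lemma (see \cite{BG,BGH2}). Its proof is short, and we include it.\\

\noindent\textbf{Lemma 3.2.} {\it Let $C$ be a cycle and $M$ a path disjoint from $C$. If every vertex of $M$ can be inserted into $C$, then there is a cycle with vertex set $V(C)\cup V(M)$.}

\begin{proof}
Suppose that the first vertex of $M$ can be inserted at $cc^+$. Let $v$ be the last vertex of $M$ that can be inserted at this arc. Place the initial segment of $M$ ending in $v$ between $c$ and $c^+$. Each remaining vertex of $M$ can be inserted at an arc of $C$ other than $cc^+$, and that arc is still present. The lemma follows by induction on $|V(M)|$.
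\end{proof}

\section{Preliminaries}

The first two lemmas are standard observations.\\

\noindent\textbf{Lemma 4.1.} {\it In an extended semicomplete digraph, let $Q$ be an $(x,y)$-path with $x\neq y$ (respectively, a cycle), and let $C$ be a cycle disjoint from $Q$. If a vertex $u$ of $Q$ has a twin $v$ on $C$, then there is an $(x,y)$-path (respectively, a cycle) with vertex set $V(Q)\cup V(C)$.}

\begin{proof}
If $u$ has a successor on $Q$, replace the arc $uu^+$ by $u\,C[v^+,v]\,u^+$. Otherwise $u$ has a predecessor on $Q$, and we replace $u^-u$ by $u^-\,C[v,v^-]\,u$.
\end{proof}

\noindent\textbf{Lemma 4.2.} {\it A non-empty extended semicomplete digraph $H$ is Hamiltonian if and only if it has no deficient barrier.}

\begin{proof}
Suppose that $H$ is Hamiltonian, and let $(L,Y,Z,R)$ be a barrier. Every walk of positive length from $L\cup Y$ to $Y\cup R$ meets $Z$. Hence $Z\neq\emptyset$. Moreover, a Hamiltonian cycle meets $Z$ between any two consecutive visits to $Y$, so $|Z|\geq |Y|$.

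Suppose that $H$ is not Hamiltonian. By Theorem 1.3, either $H$ is not strong or it has no cycle factor. In the first case it has a barrier with $Y=Z=\emptyset$. In the second case Theorem 3.1 gives a deficient barrier.
\end{proof}

Kim, K\"uhn and Osthus \cite{KKO} showed that deleting a shortest path from a tournament lowers its connectivity by at most four. The next lemma adapts this idea to barriers, so that it controls cycle factors as well as connectivity.\\

\noindent\textbf{Lemma 4.3.} {\it Let $H$ be an extended semicomplete digraph, and let $Q=q_0q_1\ldots q_s$, $s\geq 0$, be a shortest $(q_0,q_s)$-path in $H$. If $(L,Y,Z,R)$ is a barrier of $H-V(Q)$, then $H$ has a barrier $(L',Y,Z',R')$ with $L\subseteq L'$, $R\subseteq R'$ and $|Z'|\leq |Z|+4$.}

\begin{proof}
If no vertex of $Q$ has an out-neighbour in $Y\cup R$, add all of $V(Q)$ to $L$. Otherwise let $i$ be the least index such that $q_i\rightarrow v$ for some $v\in Y\cup R$.

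Suppose that $u\rightarrow q_j$ with $u\in L\cup Y$. If $u=v$, or $u$ and $v$ are twins, then $q_i\rightarrow u\rightarrow q_j$. Otherwise $u$ and $v$ are adjacent. Since $uv$ is not an arc, we then have $q_i\rightarrow v\rightarrow u\rightarrow q_j$. As $Q$ is a shortest path, $j\leq i+3$ in both cases.

Add the vertices $q_j$ with $j<i$ to $L$, those with $i\leq j\leq i+3$ to $Z$, and those with $j>i+3$ to $R$. The vertices added to $L$ have no out-neighbour in $Y\cup R$, and those added to $R$ have no in-neighbour in $L\cup Y$. No arc goes from the former to the latter, because $Q$ has no forward chord. Thus we obtain the required barrier.
\end{proof}

\section{Proof of Theorem 1.5}

\noindent\textbf{Theorem 1.5.} {\it Let $k\geq 1$ and $r\geq 2$. There are a $k$-strong extended tournament with independence number $k$ and a $k$-strong bipartite tournament, each containing vertices $x,y$ with the following properties: there is an $(x,y)$-factor whose path has $r$ vertices, but there is no Hamiltonian $(x,y)$-path.}

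\begin{proof}
Fix an even integer $m\geq r+1$. Take pairwise disjoint sets $I_0,I_1,\ldots,I_m,S$ of size $k$, and $r$ further vertices $p_1,\ldots,p_r$. Let $T$ be the digraph on these vertices with exactly the following arcs:

(i) $I_l\rightarrow I_h$ for $l>h$;

(ii) $p_j\rightarrow I_l$ for $l\leq j$, and $I_l\rightarrow p_j$ for $l>j$;

(iii) $p_j\rightarrow p_{j+1}$ for $j<r$, and $p_j\rightarrow p_i$ for $i\leq j-2$;

(iv) $I_0\rightarrow S$, and $S\rightarrow v$ for every vertex $v\notin S\cup I_0$.

\noindent Then $T$ is an extended tournament with partite sets $I_0,\ldots,I_m,S,\{p_1\},\ldots,\{p_r\}$. Its independence number is $k$.

Give the vertices of $I_l$ the colour $l \bmod 2$, give $p_j$ the colour $j\bmod 2$, and give the vertices of $S$ the colour 1. Let $B$ be the spanning subdigraph of $T$ formed by the arcs whose ends have different colours. Every partite set of $T$ is monochromatic, so $B$ is a bipartite tournament.

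Put $x=p_1$, $y=p_r$ and $P=p_1p_2\ldots p_r$. Since $B$ is a spanning subdigraph of $T$, the theorem follows from the next two claims.\\

\noindent\textbf{Claim 5.1.} {\it $B$ is $k$-strong and has an $(x,y)$-factor $F$ whose path is $P$.}\\

As $m$ is even, $B$ contains $P$ and all the arcs
\begin{equation}\label{ring}
S\rightarrow I_m\rightarrow I_{m-1}\rightarrow\cdots\rightarrow I_0\rightarrow S.
\end{equation}
These arcs contain $k$ disjoint cycles covering $V(B)\setminus V(P)$. Together with $P$, they form $F$.

Now delete fewer than $k$ vertices. Each set in \eqref{ring} keeps at least one vertex, so the remaining vertices of these sets lie in one strong component. In $B$ we have $I_{j+1}\rightarrow p_j\rightarrow I_{j-1}$. Hence every remaining $p_j$ lies in the same component. This proves Claim 5.1.\\

\noindent\textbf{Claim 5.2.} {\it $T$ has no Hamiltonian $(x,y)$-path.}\\

Define two functions $a$ and $b$ on $V(T)$ by
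\[
\begin{array}{lll}
a(v)=2l+1, & b(v)=2l-1 & \text{for } v\in I_l,\\
a(v)=2j, & b(v)=2j+2 & \text{for } v=p_j,\\
a(v)=-1, & b(v)=2m+1 & \text{for } v\in S.
\end{array}
\]
Give each arc $uv$ the weight $b(u)-a(v)$. The weights are as follows.

The arcs in (i) have weight $2(l-h-1)$.

The two kinds of arcs in (ii) have weights $2(j-l)+1$ and $2(l-j)-1$, respectively.

The two kinds of arcs in (iii) have weights $0$ and $2(j-i)+2$, respectively.

In (iv), the arcs from $I_0$ to $S$ have weight $0$, those from $S$ to $I_l$ have weight $2(m-l)$, and those from $S$ to $p_j$ have weight $2(m-j)+1$.

Thus all weights are non-negative, and all arcs of $F$ have weight zero. Every arc with exactly one end on $P$ has weight at least one.

In any $(x,y)$-factor, each vertex other than $y$ is the tail of exactly one arc, and each vertex other than $x$ is the head of exactly one arc. So all $(x,y)$-factors have the same total weight, namely
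\[
\sum_{u\neq y}b(u)-\sum_{v\neq x}a(v).
\]
The factor $F$ shows that this number is zero. A Hamiltonian $(x,y)$-path would be an $(x,y)$-factor containing an arc with exactly one end on $P$, and its weight would be positive. This proves Claim 5.2 and the theorem.
\end{proof}

\section{Proof of Theorem 1.6}

\noindent\textbf{Theorem 1.6.} {\it Let $D$ be a 3-strong extended semicomplete digraph with an $(x,y)$-factor. Then either (a) $D$ has a Hamiltonian $(x,y)$-path, or (b) $D$ has an $(x,y)$-path $P$ such that $D-V(P)$ is Hamiltonian, $P$ has no forward chord, and no vertex of $P$ has a twin in $D$.}

\begin{proof}
Suppose first that $x$ and $y$ are twins. In an $(x,y)$-factor, the predecessor of $y$ is different from $x$ and dominates $x$. Hence $D-y$ has a cycle factor. It is also strong, so it has a Hamiltonian cycle by Theorem 1.3. The predecessor of $x$ on this cycle dominates $y$, and (a) holds. From now on we assume that $x$ and $y$ are not twins.

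Choose an $(x,y)$-factor $F$ with the least number $t$ of cycles. Subject to this, let its path $P=p_1p_2\ldots p_m$ be as short as possible. If $t=0$, then (a) holds, so assume that $t\geq 1$. We prove four claims about $F$.\\

\noindent\textbf{Claim 6.1.} {\it Any two vertices in different members of $F$ are adjacent. The cycles of $F$ can be numbered $C_1,\ldots,C_t$ so that, for $g<h$, we have $V(C_g)\rightarrow V(C_h)$ and no arc goes from $C_h$ to $C_g$.}

\begin{proof}
If two different members of $F$ contained twins, Lemma 4.1 would reduce $t$. This gives the first statement.

Each strong component of $D-V(P)$ is covered by cycles of $F$, so it is Hamiltonian by Theorem 1.3. By the minimality of $t$, it contains exactly one cycle of $F$. An acyclic ordering of the strong components now gives the second statement.
\end{proof}

\noindent\textbf{Claim 6.2.} {\it Let $C$ be a cycle of $F$ and let $1\leq i<m$. If $p_i$ has an out-neighbour on $C$, then so has $p_{i+1}$. If $p_{i+1}$ has an in-neighbour on $C$, then so has $p_i$.}

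\begin{proof}
There is no vertex $c$ on $C$ with both $p_i\rightarrow c$ and $c^-\rightarrow p_{i+1}$. Indeed, we could then place $C[c,c^-]$ between $p_i$ and $p_{i+1}$ and reduce $t$. By Claim 6.1, it follows that $p_i\rightarrow c$ implies $p_{i+1}\rightarrow c^-$, and that $c^-\rightarrow p_{i+1}$ implies $c\rightarrow p_i$.
\end{proof}

\noindent\textbf{Claim 6.3.} {\it Let $g<h$. If $p_i$ has an out-neighbour on $C_g$ and $p_j$ has an in-neighbour on $C_h$, then $j\leq i$.}

\begin{proof}
Suppose not. Choose $i<j$ with $j-i$ minimum such that $p_i\rightarrow c$ and $d\rightarrow p_j$ for some $c\in V(C_g)$ and $d\in V(C_h)$. For $i<l<j$, the vertex $p_l$ has no out-neighbour on $C_g$ and no in-neighbour on $C_h$. By Claim 6.1, $V(C_g)\rightarrow p_l\rightarrow V(C_h)$. Therefore
\[
p_1\ldots p_i\;C_g[c,c^-]\;p_{i+1}\ldots p_{j-1}\;C_h[d^+,d]\;p_j\ldots p_m
\]
is an $(x,y)$-path. When $j=i+1$, the middle segment is empty and we use $V(C_g)\rightarrow V(C_h)$. This path and the other cycles of $F$ form an $(x,y)$-factor with $t-2$ cycles, a contradiction.
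\end{proof}

\noindent\textbf{Claim 6.4.} {\it We have $t=1$, and each of $p_2,\ldots,p_m$ has an out-neighbour on $C_1$.}

\begin{proof}
Since $D$ is strong, some arc enters $C_1$. By Claim 6.1, its tail lies on $P$. Let $k$ be the least index such that $p_k$ has an out-neighbour on $C_1$. Put
\[
L=\{p_i : i\leq k-2\}\cup V(C_2)\cup\cdots\cup V(C_t),\qquad
R=V(C_1)\cup\{p_j : j\geq k+1\}.
\]
By Claim 6.2, it suffices to show that $L=\emptyset$.

Suppose that $L\neq\emptyset$. At most two vertices, namely $p_{k-1}$ and $p_k$, lie outside $L\cup R$. As $D$ is 3-strong, there is an arc from $L$ to $R$. Its head is not on $C_1$, by Claim 6.1 and the choice of $k$. Its tail is not on $C_h$ with $h\geq 2$, by Claim 6.3 applied to $p_k$. So this arc is $p_ip_j$ with $i\leq k-2$ and $j\geq k+1$.

Since $j-1\geq k$, Claim 6.2 gives a vertex $c$ on $C_1$ with $p_{j-1}\rightarrow c$. Since $i+1<k$, the vertex $p_{i+1}$ has no out-neighbour on $C_1$, and so $c^-\rightarrow p_{i+1}$. Replace $P$ and $C_1$ by
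\[
p_1\ldots p_i\,p_j\ldots p_m \qquad\text{and}\qquad C_1[c,c^-]\,p_{i+1}\ldots p_{j-1}\,c .
\]
The new $(x,y)$-factor has $t$ cycles and a shorter path, contrary to the choice of $F$.
\end{proof}

We can now finish the proof. Write $C=C_1$. This is a Hamiltonian cycle of $D-V(P)$. The choice of $F$ is unaffected if we pass to the converse of $D$ and exchange $x$ and $y$. Hence Claim 6.4 also shows that each of $p_1,\ldots,p_{m-1}$ has an in-neighbour on $C$.

Let $1<l<m$. The vertex $p_l$ is adjacent to every vertex of $C$, and it has both an in-neighbour and an out-neighbour there. If it could not be inserted into $C$, then the successor of each of its in-neighbours on $C$ would be an in-neighbour and not an out-neighbour. Going round $C$, we would find that $p_l$ has no out-neighbour on $C$. So $p_l$ can be inserted into $C$.

Suppose that $P$ has a forward chord $p_ip_j$. By Lemma 3.2, there is a cycle with vertex set $V(C)\cup\{p_{i+1},\ldots,p_{j-1}\}$. Together with $p_1\ldots p_ip_j\ldots p_m$, it contradicts the choice of $F$. Thus $P$ has no forward chord.

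Finally, by Claim 6.1 no vertex of $P$ has a twin on $C$. Suppose that $p_i$ and $p_j$ are twins, where $i<j$. Since $x$ and $y$ are not twins, we have $j<m$ or $i>1$. Accordingly, $p_ip_{j+1}$ or $p_{i-1}p_j$ is a forward chord, which is impossible. Hence (b) holds.
\end{proof}

\section{Proof of Theorem 1.8}

\noindent\textbf{Theorem 1.8.} {\it Let $D$ be an extended semicomplete digraph of order at least 11. Suppose that $D-W$ is Hamiltonian for every set $W$ of at most nine vertices. Then $D$ is strongly Hamiltonian-connected.}

\begin{proof}
The digraph $D$ is 10-strong. By Theorem 1.1, we may assume that it contains a pair of twins. Every barrier $(L,Y,Z,R)$ of $D$ satisfies
\begin{equation}\label{slack}
|Z|\geq \max\{|Y|,1\}+9.
\end{equation}
Otherwise, deleting $\min\{9,|Z|\}$ vertices of $Z$ would leave a digraph with a deficient barrier, contrary to Lemma 4.2.

Let $x$ and $y$ be distinct vertices, and let $Q_0$ be a shortest $(x,y)$-path. By Lemma 4.3 and \eqref{slack}, the digraph $D-V(Q_0)$ has no deficient barrier. So it is empty or Hamiltonian, and $D$ has an $(x,y)$-factor. If $x$ or $y$ has a twin, Corollary 1.7 applies. We may therefore assume that there are twins $v,v'$ outside $\{x,y\}$.

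It suffices to find an $(x,y)$-path $Q$ which contains $v$ and avoids $v'$, such that $D-V(Q)$ has no deficient barrier. Indeed, $D-V(Q)$ is then Hamiltonian by Lemma 4.2, and Lemma 4.1 gives a Hamiltonian $(x,y)$-path.

In any induced subdigraph of $D$, a shortest path that starts or ends in $v$ cannot have $v'$ as an inner vertex, since it could then be shortened. Let $q_0q_1\ldots q_s$ be a shortest $(x,v)$-path in $D-y$, and put $Q_1=q_0q_1\ldots q_{s-1}$. Then $Q_1$ is also a shortest path between its ends in $D-y$. We distinguish two cases.\\

\noindent\textbf{Case 1.} {\it All in-neighbours of $y$ lie on $Q_1$.}

Since $y$ has at least ten in-neighbours, one of them is a vertex $u=q_i$ with $1\leq i\leq s-2$. By the minimality of $s$, the vertex $u$ neither dominates $v$ nor is a twin of $v$. Hence $v\rightarrow u\rightarrow y$.

Let $Q'$ be a shortest $(x,v)$-path in $D-\{u,y\}$, and put $Q=Q'uy$. This path contains $v$ and avoids $v'$. Let $(L,Y,Z,R)$ be a barrier of $D-V(Q)$. Apply Lemma 4.3 to $Q'$ in $D-\{u,y\}$, and then add $u$ and $y$ to the third part. We obtain a barrier of $D$ whose second part is $Y$ and whose third part has at most $|Z|+6$ vertices. By \eqref{slack}, the original barrier is not deficient.\\

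\noindent\textbf{Case 2.} {\it Some in-neighbour of $y$ lies outside $Q_1$.}

Put $D_1=D-V(Q_1)$. The digraph $D_1-y$ is strong. Otherwise it has a barrier with $Y=Z=\emptyset$, and Lemma 4.3, applied to $Q_1$ in $D-y$, yields a barrier of $D$ whose third part has at most five vertices. This contradicts \eqref{slack}.

It follows that $D_1$ has a $(v,y)$-path. Let $Q_2$ be a shortest one, and put $Q=Q_1Q_2$. This is an $(x,y)$-path containing $v$ and avoiding $v'$.

Let $(L,Y,Z,R)$ be a barrier of $D-V(Q)=D_1-V(Q_2)$. Lemma 4.3, applied to $Q_2$ in $D_1$, gives a barrier $(L',Y,Z',R')$ of $D_1$ with $L\subseteq L'$, $R\subseteq R'$ and $|Z'|\leq |Z|+4$. Remove $y$ from the part that contains it. Since $y\notin L\cup Y\cup R$, the result is a barrier of $D_1-y=(D-y)-V(Q_1)$.

Now apply Lemma 4.3 to $Q_1$ in $D-y$, and add $y$ to the third part. We obtain a barrier of $D$ whose second part is $Y$ and whose third part has at most $|Z|+9$ vertices. By \eqref{slack}, $|Z|\geq\max\{|Y|,1\}$, so the original barrier is not deficient.

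In both cases $Q$ has the required properties, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary 1.9]
The digraph $D$ has at least $\alpha+10\geq 11$ vertices. Let $|W|\leq 9$, and suppose that $D-W$ has a deficient barrier $(L,Y,Z,R)$. Since $Y$ is independent, $|Z|\leq\alpha-1$, and so $|Z\cup W|\leq\alpha+8$. Hence $D-(Z\cup W)$ is strong and has at least two vertices. It therefore contains a walk of positive length from $L\cup Y$ to $Y\cup R$, which is impossible because every such walk in $D-W$ meets $Z$. By Lemma 4.2, $D-W$ is Hamiltonian, and Theorem 1.8 applies.
\end{proof}

\end{document}
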